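\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\Pone}{\mathbf P^1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\LL}{\mathbb L}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

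\title[Six-spheres of positive algebraic dimension]{Oka Geometry of Complex Six-Spheres\\ of Positive Algebraic Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every complex structure on $S^6$ admitting a nonconstant
meromorphic function is Oka. So is every compact complex manifold
bimeromorphic to such a sphere, and we determine which analytic-Zariski
open subsets of these manifolds are Oka. The main step is a structure
theorem: the sphere is fibred in complex two-tori over the projective
line, at most one fibre is reducible, and at most two fibres have no
reduced component. The proofs combine generic vanishing with the integral
topology of the singular fibres.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Which complex manifolds satisfy Runge's theorem as targets? A manifold $Y$
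is \emph{Oka} if holomorphic maps to $Y$ defined near compact convex sets
in Euclidean spaces are uniform limits of entire maps. By the work of
Gromov and Forstneri\v c, this condition governs the homotopy principle
for maps from Stein spaces to $Y$ \cite{Gromov,Forstneric}. An, Du, Guo,
Wang and Xie have reduced it to a pointwise condition: it suffices that
$Y$ be dominable at each point outside a proper analytic subset
\cite{LAP}.

By a \emph{complex six-sphere} we mean a complex manifold homeomorphic to
$S^6$. The first examples come from the construction of Alp\"oge and
Claude \cite{Alpoge}; see also Engel \cite{Engel}. They form a family
$X_a$ of torus fibrations over $\Pone$ with irreducible fibres, two of
which, $3S_{1,a}$ and $4S_{2,a}$, are multiple. Further examples are due
to Liu--Rollenske \cite{LR} and Viaclovsky \cite{Via,Combs}.

Du, Guo, Kusakabe and Xie \cite{DGKX} proved that $X_a$ is Oka, as are the
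complement of either multiple fibre and the complement or blow-up of a
finite set. Chen \cite{Chen} obtained the Oka property of $X_a$
independently. The examples of \cite{LR,Via} are also treated in
\cite{DGKX}, by means of the theorem on torus fibrations with a section in
\cite{Ubiquitous}. All these arguments start from a given fibration with
known singular fibres. We show that one meromorphic function is enough.

\begin{theorem}\label{thm:main}
Let $X$ be a complex six-sphere that admits a nonconstant meromorphic
function. Then $X$ is Oka. More generally, if $X'$ is a compact complex
manifold bimeromorphic to $X$ and $A\subset X'$ is a closed analytic
subset of codimension at least two, then $X'\setminus A$ is Oka.
\end{theorem}

The theorem applies to all the examples above. Combined with \cite{Combs},
it shows that $S^6$ carries Oka structures of arbitrarily large Kuranishi
dimension. It also makes blow-ups along smooth curves Oka, where
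\cite{DGKX} gives the Oka--$1$ property for $X_a$.

One would like to know that every complex six-sphere is Oka.
Theorem~\ref{thm:main} leaves only the case of algebraic dimension zero.
We do not settle that case, and we know of no example belonging to it. Nor
do we extend the relative theorem of \cite{DGKX}, which says that the
projection of the family $X_a$ to a parameter disc is an Oka map.

Most of the paper is devoted to the following structure theorem.

\begin{theorem}\label{thm:structure}
Let $X$ be as in Theorem~\ref{thm:main}. There is a holomorphic map
$f:X\to\Pone$ with connected fibres such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item every proper closed analytic subset of $X$ lies in finitely many
fibres;
\item the smooth fibres are complex two-tori;
\item at most one fibre is reducible, and such a fibre has two components;
\item at most two fibres have no component of multiplicity one.
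\end{enumerate}
\end{theorem}

Part (iv) is the one that entire curves require, and it is not a formal
consequence of $\pi_1(X)=1$. The orbifold fundamental group of the base
records the greatest common divisor of the multiplicities in a fibre.
Entire curves are constrained by their minimum, as in Campana's theory
\cite{Campana}, so fibres such as $2D_1+3D_2$ must be counted too. We show
that reducible fibres have Euler characteristic zero. Some irreducible
fibre then has positive Euler characteristic, and this restricts its first
cohomology enough to give (ii) and (iii). When a reducible fibre is
present, the vanishing of $H^4(X,\Z)$ leaves room for at most one further
multiple fibre.

Campana, Demailly and Peternell \cite{CDP98,CDP20} and Lehn, Rollenske and
Schinko \cite{LRS} showed that a meromorphic function on a complex
six-sphere has no indeterminacy, and \cite{CDP20} narrows down the
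possible general fibres. We borrow their device of twisting by a general
line bundle before applying Riemann--Roch. The final conclusion of
\cite{CDP98,CDP20}, that all meromorphic functions are constant, is
contradicted by the examples above. We therefore use no statement from
those two papers and reprove what we need. Related results are the
exclusion of fibrations over surfaces by Honda and Viaclovsky \cite{HV},
and the study of direct images in \cite{Combs}, where torus fibres are
assumed.

The structure theorem also decides the Oka property for all analytic
complements. If $X'$ is a compact manifold bimeromorphic to $X$, then $f$
induces a holomorphic map $f':X'\to\Pone$. For a nonempty analytic-Zariski
open set $Y\subset X'$ and $c\in\Pone$, let $m_Y(c)$ be the least
multiplicity of a component of $f'^*(c)$ that meets $Y$. Put
$m_Y(c)=\infty$ if there is no such component.

\begin{theorem}\label{thm:open}
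For such a set $Y$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Y$ is Oka;
\item $Y$ contains an entire curve that does not lie in a fibre;
\item $\sum_{c\in\Pone}\bigl(1-1/m_Y(c)\bigr)\le2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:alpoge}
Let $A\subset X_a$ be a proper closed analytic subset. Then
$X_a\setminus A$ is Oka if and only if $A$ contains no fibre other than
$S_{1,a}$ and $S_{2,a}$.
\end{corollary}

Condition (c) is the dominability criterion of Buzzard and Lu for elliptic
surfaces \cite{BL}. Once Theorem~\ref{thm:structure} is known, the proof of
Theorem~\ref{thm:open} is an adaptation of their method and of
\cite[Theorem~7.1]{Ubiquitous}.

Section~\ref{sec:reduction} constructs $f$ and studies the Euler
characteristics of its fibres. Section~\ref{sec:smooth} identifies the
smooth fibres, and Section~\ref{sec:multiple} counts the reducible and
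multiple ones. The Oka statements are proved in Section~\ref{sec:oka}.
Appendix~\ref{app} contains two local verifications concerning monodromy.

\section{Line bundles and the algebraic reduction}\label{sec:reduction}

\subsection{Generic vanishing}

From now on $X$ is as in Theorem~\ref{thm:main}, and $e(\cdot)$ denotes the
topological Euler characteristic. Semicontinuity refers to Grauert's
theorem that the loci $\{h^q\ge k\}$ in a proper flat family are closed
analytic sets.

The exponential sequence identifies $\Pic(X)$ with the finite-dimensional
vector space $H^1(X,\cO)$. Exponentiating \v Cech cocycles gives a
holomorphic family of line bundles parametrized by this space. In
particular, $\cO(E)$ is defined for divisors $E=\sum\lambda_iD_i$ with
complex coefficients. If $s_i$ is a local equation of $D_i$, the branches
of $\prod s_i^{\lambda_i}$ are horizontal sections of a flat holomorphic
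connection on $\cO(E)$ over $X\setminus\bigcup D_i$. Its holonomy around
$D_i$ is $\exp(2\pi\ii\lambda_i)$.

Since $H^2(X,\Z)=H^4(X,\Z)=0$ and $c_3(X)=2$, the
Hirzebruch--Riemann--Roch theorem gives
\begin{equation}\label{eq:RR}
 \chi(X,\cE\otimes L)=\chi(X,\cE),\qquad
 \chi(X,\Omega^1_X)=-1,\qquad
 \sum_p(-1)^p\chi(X,\Omega_X^p)=2
\end{equation}
for every vector bundle $\cE$ and every $L\in\Pic(X)$.

\begin{lemma}\label{lem:vanishing}
Let $V\subset\Pic(X)$ be a linear subspace and $E$ an effective divisor.
Suppose that each component $D$ of $E$ meets a prime divisor $H\ne D$ with
$\cO(H)\in V$. Then, for every vector bundle $\cE$ on $X$, we have
$H^*(E,\cE\otimes L)=0$ for all $L$ outside a proper analytic subset of
$V$.
\end{lemma}

\begin{proof}
The sequences $0\to\cO_{E-D}(-D)\to\cO_E\to\cO_D\to0$ reduce the claim to
the case $E=D$. The spaces $H^0(D,\cE(-nH))$ form a decreasing chain in
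the finite-dimensional space $H^0(D,\cE)$. By Krull's intersection
theorem, a section lying in all of them has zero germ at a point of
$D\cap H$, and so vanishes on the irreducible surface $D$. Hence
$H^0(D,\cE(-nH))=0$ for large $n$, and semicontinuity gives the claim in
degree zero. Applying this to $\cE^*\otimes K_X(D)$ and using Serre
duality on $D$ gives degree two. Degree one follows because
$\chi(D,\cE\otimes L)=0$ by the first identity in \eqref{eq:RR}.
\end{proof}

\subsection{The fibration}

\begin{proposition}\label{prop:fibration}
There is a holomorphic map $f:X\to\Pone$ with connected fibres such that
every proper closed analytic subset of $X$ lies in finitely many fibres.
\end{proposition}

\begin{proof}
Let $g$ be a nonconstant meromorphic function. Its level divisors
$\{A_t\}_{t\in\Pone}$ form a pencil without fixed components, given by
sections of a line bundle $M$. Choose a modification
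$\sigma:\widehat X\to X$ with $\widehat X$ smooth and $g\sigma$
holomorphic, and let $\widehat f:\widehat X\to C$ be the Stein
factorization of $g\sigma$. Call a prime divisor $H\subset X$
\emph{horizontal} if $\sigma^{-1}(H)$ meets every fibre of $\widehat f$.
We show that no such $H$ exists. Suppose that one does.

For $t$ outside a nonempty finite set $S$, the divisor $A_t$ is reduced
and its components are images of fibres of $\widehat f$. Each of them
meets $H$ and, after enlarging $S$, differs from $H$.

For arbitrary $t$, every component $D$ of $A_t$ meets another prime
divisor. Otherwise $D$ would be a connected component of $A_t$. It would
then contain the image of a whole fibre of $\widehat f$, and so meet $H$.
This forces $D=H$, but $H$ meets the general member of the pencil.

Put $\cE=\Omega_X^1$ and consider the closed analytic set
\[
 Z=\{(t,L)\in\Pone\times\Pic(X):H^0(A_t,\cE\otimes L)\ne0\}.
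\]
By Lemma~\ref{lem:vanishing} and Baire's theorem, there is an $L_0$ with
$(t,L_0(-nH))\notin Z$ for all $t\in S$ and $n\ge0$. The analytic sets
\[
 B_n=\{t:(t,L_0(-nH))\in Z\}
\]
avoid $S$, so they are finite. The Krull argument of
Lemma~\ref{lem:vanishing}, applied to $A_t$ for $t\notin S$, shows that
they decrease and have empty intersection. Thus some $B_n$ is empty. By
Remmert's theorem, the projection of $Z$ to $\Pic(X)$ is a proper analytic
subset.

Choose $L$ outside this subset and so general that
\[
 h^1(X,\cE\otimes L\otimes M^{-1})=h^1(X,\cE\otimes L),
 \qquad H^3(X,\cE\otimes L)=0.
\]
Both sides of the first equality are the generic value of $h^1$. The
second holds generically because
$H^0(X,\cE^*\otimes K_X(-nH))=0$ for large $n$. Since
$H^0(A_t,\cE\otimes L)=0$ for all $t$, every nonzero section in the pencil
induces an injection
\[
 H^1(X,\cE\otimes L\otimes M^{-1})\longrightarrow H^1(X,\cE\otimes L).
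\]
The determinant of these maps is a binary form of degree $h^1$ with no
nontrivial zero. Hence $h^1=0$ and $\chi(X,\cE\otimes L)\ge0$, contrary to
\eqref{eq:RR}.

If $b$ were a point of indeterminacy of $g$, then $\sigma^{-1}(b)$ would
map onto $C$, and a component of $A_0$ through $b$ would be horizontal.
So $g$ is holomorphic, and its Stein factorization $f:X\to C$ maps every
prime divisor to a point. We have $C\simeq\Pone$ because $X$ is simply
connected. Finally, $c_1(f^*\cO(1))=0$, so every irreducible compact curve
is also mapped to a point.
\end{proof}

Write $X_c=f^*(c)$, and let $\Sigma\subset\Pone$ be the finite set of
critical values. The letter $F$ denotes a smooth fibre. Its normal bundle
is trivial and $c_1(X)=c_2(X)=0$, so
\begin{equation}\label{eq:euler}
 c_1(F)=0,\qquad e(F)=0,\qquad \sum_{c\in\Sigma}e(X_c)=e(X)=2.
\end{equation}

\begin{proposition}\label{prop:positive}
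Every reducible fibre has Euler characteristic zero. Consequently, there
is an irreducible fibre $X_{c_0}=m_0D_0$ with $e(D_0)>0$.
\end{proposition}

\begin{proof}
Let $R=X_c$ be reducible, and let $V\subset\Pic(X)$ be spanned by its
components. As $R$ is connected, Lemma~\ref{lem:vanishing} gives $L\in V$
with $H^*(R,\Omega_X^p\otimes L)=0$ for every $p$. By Nakayama's lemma,
the coherent sheaves $R^qf_*(\Omega_X^p\otimes L)$ vanish near $c$. Their
supports are therefore finite subsets of $\Pone\setminus\{c\}$, and the
Leray spectral sequence gives
\[
 H^q(X\setminus R,\Omega_X^p\otimes L)\simeq H^q(X,\Omega_X^p\otimes L).
\]
On $X\setminus R$ the bundle $L$ is flat. Its holomorphic de Rham complex
resolves a local system $\LL$ of rank one. By \eqref{eq:RR},
\[
 2-e(R)=e(X\setminus R)=\chi(X\setminus R,\LL)
 =\sum_p(-1)^p\chi(X,\Omega_X^p\otimes L)=2.
\]
The last assertion follows from \eqref{eq:euler}.
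\end{proof}

We fix the fibre $X_{c_0}$ for the rest of the paper.

\section{Local systems and smooth fibres}\label{sec:smooth}

For $c\in\Sigma$, let $N_c$ be the preimage of a closed disc about $c$, so
small that it contains no other critical value and $N_c$ deformation
retracts onto $X_c$. We identify the cohomology of $N_c$ with that of
$X_c$. Put $N_c^*=N_c\setminus X_c$, and let $T_c$ be the local monodromy
of a fibre $F\subset N_c^*$. For an integral class $\theta$ of degree one
and $\lambda\in\C$, write $\LL_{\lambda\theta}$ for the local system with
holonomy $\exp(2\pi\ii\lambda\theta)$.

\subsection{The linking class}

The following form of the monodromy theorem needs no K\"ahler hypothesis.
Its standard proof is recalled in Appendix~\ref{app}.

\begin{lemma}\label{lem:monodromy}
There is $k\ge1$ such that $(T_c^k-1)^{q+1}=0$ on $H^q(F,\LL)$ for every
complex local system $\LL$ on $N_c$ and every $q$.
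\end{lemma}

Choose the coordinate on $\Pone$ so that $\infty\notin\Sigma$. By Alexander
duality, $H^1(X\setminus X_\infty,\Z)$ is generated by the linking number
$\ell$ with $X_\infty$. The bundles $L_\lambda=\cO(\lambda X_\infty)$ are
defined on all of $X$, and on $X\setminus X_\infty$ they are the flat
bundles associated with $\LL_{\lambda\ell}$.

\begin{lemma}\label{lem:acyclic}
If $\lambda\in\C\setminus\Q$, then $H^*(F,\LL_{\lambda\ell})=0$. In
particular, $\ell|_F\ne0$.
\end{lemma}

\begin{proof}
The sheaf $R^qf_*\LL_{\lambda\ell}$ is a local system on
$\C\setminus\Sigma$, of rank $h$ say. By Lemma~\ref{lem:monodromy}, the
determinant of its monodromy at each point of $\Sigma$ is a root of unity.
Near $\infty$ the fibration is topologically a product, so the monodromy
there is the scalar $\exp(\pm2\pi\ii\lambda)$. The product of all the
determinants is $1$. Hence $\lambda h\in\Q$, and $h=0$. The case $q=0$
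gives the last assertion.
\end{proof}

\subsection{Combinatorial classes}

\begin{definition}
Let $D$ be a reduced compact complex space of pure dimension two. A class
$\theta\in H^1(D,\Z)$ is \emph{combinatorial} if it vanishes on the smooth
locus $D_\reg$.
\end{definition}

Such a class vanishes on the normalization $D^\nu$, since the fundamental
group of a connected normal space is generated by loops in any dense
analytic-Zariski open set. It also pulls back to zero under every
holomorphic map $Y\to D$ from a compact connected manifold. Indeed, some
component of $Y\times_DD^\nu$ is finite and surjective over $Y$, and its
fundamental group has image of finite index in $\pi_1(Y)$.

\begin{lemma}\label{lem:cup}
Let $\theta_1,\theta_2\in H^1(D,\Z)$ be combinatorial and let $k$ be a
field. Then
\[
 \theta_1\cup H^3(D,k)=0,\qquad \theta_1\cup\theta_2\cup H^1(D,k)=0.
\]
\end{lemma}

\begin{proof}
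A cup product vanishes if the space is covered by open sets, one for each
factor, on which the respective factors vanish. Let $Z=D\setminus D_\reg$.
The class $\theta_1$ vanishes on $D\setminus Z$. Every class of degree
three vanishes on $Z$ for dimension reasons, hence near $Z$. This proves
the first identity.

Let $S$ be the finite set of singular or isolated points of $Z$. The class
$\theta_2$ vanishes on the normalization of each curve in $Z$. It
therefore vanishes on $Z\setminus S$, and on a neighbourhood of that set.
Every class of degree one vanishes near $S$. This proves the second
identity.
\end{proof}

\begin{lemma}\label{lem:combinatorial}
Let $\theta\in H^1(D_0,\Z)$. If $H^*(F,\LL_{\lambda\theta})=0$ for some
$\lambda\in\C\setminus\Q$, then $\theta$ is combinatorial. In particular,
$\ell|_{D_0}$ is combinatorial.
\end{lemma}

\begin{proof}
Put $N=N_{c_0}$ and $\LL=\LL_{\lambda\theta}$. The boundary $\partial N$
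fibres over a circle with fibre $F$, so $H^*(\partial N,\LL)=0$.
Poincar\'e--Lefschetz duality gives
\[
 H^q(D_0,\LL)\simeq H^q(N,\partial N;\LL)\simeq H^{6-q}(D_0,\LL^{-1})^*.
\]
These groups vanish unless $2\le q\le4$. Therefore
\[
 0<e(D_0)=h^4(D_0,\LL^{-1})-h^3(D_0,\LL)+h^4(D_0,\LL).
\]
Now $H^4(D_0,\LL^{\pm1})=H^4_c((D_0)_\reg,\LL^{\pm1})$ is dual to
$H^0((D_0)_\reg,\LL^{\mp1})$. So $\LL$ is trivial on the connected
manifold $(D_0)_\reg$. As $\lambda\notin\Q$, the class $\theta$ vanishes
there. The last assertion follows from Lemma~\ref{lem:acyclic}.
\end{proof}

\subsection{Identification of the smooth fibres}

We use the standard descriptions of surfaces in \cite[Chapter~V]{BHPV}.

\begin{lemma}\label{lem:sections}
Let $S$ be a Hopf, Kodaira or bielliptic surface, and let
$0\ne\theta\in H^1(S,\Z)$. Then
$H^0(S,\LL_{\lambda\theta}\otimes\cO_S)\ne0$ for some
$\lambda\in\C\setminus\R$.
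\end{lemma}

\begin{proof}
Given a section on an unramified Galois cover of degree $d$, the product
of its translates is a section on $S$, with $d\lambda$ in place of
$\lambda$. We may thus assume that $S$ is primary in the Hopf and Kodaira
cases.

A primary Hopf surface is the quotient of $\C^2\setminus\{0\}$ by a
contraction that multiplies one coordinate by a constant $\alpha$ with
$0<|\alpha|<1$. That coordinate is the required section.

In the other cases, the Albanese map $\pi:S\to E$ is an elliptic fibre
bundle over an elliptic curve. For a nonzero integral class $\eta$ of
degree one on any elliptic curve, the numbers $\lambda$ for which
$\LL_{\lambda\eta}$ is holomorphically trivial form a lattice in $\C$, and
so are not all real. This settles the case in which $\theta$ comes from
$E$, which always occurs when $S$ is bielliptic.

It remains to treat a primary Kodaira surface with $\theta$ nonzero on the
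fibres of $\pi$. Since $\pi$ is a principal bundle, we can choose
$\lambda\notin\R$ so that $L=\LL_{\lambda\theta}\otimes\cO_S$ is
holomorphically trivial on every fibre. Then $L=\pi^*M$. If $\deg M=0$,
then $M$ is flat, and $L$ has a second flat connection with trivial
holonomy on the fibres. The two connections differ by a holomorphic
$1$-form, and all such forms come from $E$. This would make
$\LL_{\lambda\theta}$ trivial on the fibres, which it is not. Hence
$\deg M\ne0$, and one of $L$ and $L^{-1}$ has a nonzero section.
\end{proof}

\begin{proposition}\label{prop:tori}
The smooth fibres of $f$ are complex two-tori.
\end{proposition}

\begin{proof}
\emph{Step 1: the possible surfaces.}
By Proposition~\ref{prop:fibration}, a meromorphic function on $X$ has no
poles on a general fibre, and is therefore constant on it. So
$f_*(K_X^{\otimes k})$ has rank at most one for every $k$, and all but
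countably many smooth fibres have Kodaira dimension at most zero. By
\eqref{eq:euler} and the Enriques--Kodaira classification
\cite[Chapter~VI]{BHPV}, such a fibre is a torus, a bielliptic or Kodaira
surface, or a surface of class VII with $b_2=0$. In the last case it is a
Hopf or Inoue surface, by Bogomolov's theorem \cite{Teleman}.

If one smooth fibre is a torus, then all of them have $b_1=4$ and $c_1=0$,
and are tori by the same classification. Suppose that none is.

\emph{Step 2: Inoue surfaces.}
An Inoue surface $F$ has $b_1=1$ and is a quotient of the product of the
upper half-plane with $\C$. Its fundamental group acts on the half-plane
through a nonabelian group of real affine maps
$w\mapsto\chi(g)w+b(g)$, with $\chi>0$ \cite{Inoue}. The character $\chi$
is nontrivial. The cocycle $b$ is not a coboundary, since there is no
common fixed point in $\C$. As $b_1(F)=1$ and $\ell|_F\ne0$, it follows
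that $H^1(F,\LL_{\lambda\ell})\ne0$ for some nonzero purely imaginary
$\lambda$. Lemma~\ref{lem:acyclic} excludes this.

\emph{Step 3: a section on every fibre.}
Consider the closed analytic set
\[
 J=\{(t,\lambda)\in\Pone\times\C:H^0(X_t,L_\lambda)\ne0\}.
\]
By the maximum principle, a holomorphic section of a unitary flat line
bundle on a compact manifold is flat. Hence
\begin{equation}\label{eq:J}
 (t,\lambda)\notin J\qquad\text{if }
 t\in\C\setminus\Sigma\text{ and }\lambda\in\R\setminus\Q.
\end{equation}
In particular $\dim J\le1$. By Steps 1 and 2 and
Lemma~\ref{lem:sections}, $J$ contains points with $\lambda\notin\R$ over
uncountably many $t$. So some irreducible curve $J_0\subset J$ contains
such a point and has nonconstant projection to $\Pone$.

The projection $J_0\to\C$ is proper, hence constant or surjective. Only
countably many points of $J_0$ lie over $\Sigma\cup\{\infty\}$, so
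surjectivity contradicts \eqref{eq:J}. Thus $J_0=\Pone\times\{\lambda\}$
with $\lambda\notin\R$.

\emph{Step 4: the fibre over $c_0$.}
We now have $H^0(m_0D_0,L_\lambda)\ne0$. Filtering the structure sheaf of
$m_0D_0$ gives a nonzero section of $L_\lambda(-jD_0)|_{D_0}$ for some
$j$. Since $\cO(m_0D_0)$ is trivial near $D_0$, its $m_0$-th power is a
nonzero section of $L_{m_0\lambda}|_{D_0}$.

By Lemma~\ref{lem:combinatorial}, the local system
$\LL_{m_0\lambda\ell}$ is trivial on the compact connected space
$D_0^\nu$. In a flat frame, the section is therefore a nonzero constant on
$D_0^\nu$. It follows that it is a nowhere vanishing flat section on
$D_0$. Hence $\LL_{m_0\lambda\ell}$ is trivial on $N_{c_0}$, and so on
$F$. This contradicts Lemma~\ref{lem:acyclic}.
\end{proof}

\section{Reducible and multiple fibres}\label{sec:multiple}

\subsection{Invariant classes}

Let $\Lambda=H_1(F,\Z)\simeq\Z^4$, and let
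$\Gamma\subset\mathrm{SL}(\Lambda)$ be the monodromy group. Put
\[
 I=\Hom(\Lambda,\Z)^\Gamma,\qquad
 \Lambda_0=\bigcap_{\gamma\in I}\ker\gamma,\qquad
 r_c=\rk(T_c-1),
\]
where $T_c$ now acts on $\Lambda$. Then $(T_c-1)\Lambda\subset\Lambda_0$,
and $\overline T_c=T_c|_{\Lambda_0}$ has determinant one. By
Lemma~\ref{lem:monodromy}, the eigenvalues of $T_c$ are roots of unity,
and $(T_c-1)^2=0$ whenever $T_c$ is unipotent.

Let $k_c$ be the number of components of $X_c$. The first Betti number of
$X\setminus f^{-1}(\Sigma)$ is $\sum_{c\in\Sigma} k_c$ by Alexander
duality. It is $|\Sigma|-1+\rk I$ by the Leray sequence. Thus
\begin{equation}\label{eq:components}
 \rk I=1+\sum_{c\in\Sigma}(k_c-1).
\end{equation}

We have $\pi_1(N_c^*)=\Lambda\rtimes\langle\tau\rangle$, where $\tau$ acts
by $T_c$. If $X_c=mD$ is irreducible, a meridian of $D$ has the form
\begin{equation}\label{eq:meridian}
 \mu=w\tau^m,\qquad w\in\Lambda,
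\end{equation}
and $\pi_1(N_c)$ is the quotient of $\pi_1(N_c^*)$ by the normal closure of
$\mu$. In this case restriction gives an isomorphism
$H^1(N_c,\Q)\simeq H^1(F,\Q)^{T_c}$. A class $\gamma\in I$ extends to
$H^1(N_c,\Z)$ exactly when $m$ divides $\gamma(w)$.

The next lemma substitutes for the local invariant cycle theorem, which is
not available without a K\"ahler hypothesis. Its proof is in
Appendix~\ref{app}.

\begin{lemma}\label{lem:vanishing-tori}
Let $\theta_1,\theta_2\in H^1(D_0,\Z)$ be combinatorial and let
$\psi\in H^2(N_{c_0}^*,\R)$. Then
$\langle\psi\cup\theta_1\cup\theta_2,[F]\rangle=0$.
\end{lemma}

\begin{proposition}\label{prop:cusp}
We have $\rk I\le2$. If $\rk I=2$, then $r_{c_0}=2$ and
$\Lambda^{T_{c_0}}=\Lambda_0$.
\end{proposition}

\begin{proof}
Write $T=T_{c_0}$. A nontrivial local system of rank one on a torus is
acyclic. By Lemma~\ref{lem:combinatorial}, every class in $H^1(D_0,\Z)$ is
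therefore combinatorial. Three independent classes in $H^1(F,\Q)$ have
nonzero product, so Lemma~\ref{lem:cup} gives
$\rk I\le\dim H^1(F,\Q)^T\le2$.

Assume that $\rk I=2$. Then $r_{c_0}=2$, and there are combinatorial
classes $\theta_1,\theta_2$ restricting to a basis of $I\otimes\Q$.
Suppose that $1$ is not an eigenvalue of $\overline T$. Then
\[
 \Lambda\otimes\Q=(\Lambda_0\otimes\Q)\oplus(\Lambda^T\otimes\Q).
\]
An area form on the first summand defines a $T$-invariant class in
$H^2(F,\Q)$ whose product with $\theta_1\cup\theta_2$ is nonzero. By the
Wang sequence this class extends to $N_{c_0}^*$, contrary to
Lemma~\ref{lem:vanishing-tori}.

So $\overline T$ is unipotent, hence so is $T$, and $(T-1)^2=0$. The image
of $T-1$ has finite index in $\Lambda_0$. It follows that
$\Lambda^T=\Lambda_0$.
\end{proof}

\subsection{The case of a reducible fibre}

In the next two lemmas we assume that $\rk I=2$. By
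\eqref{eq:components} and Proposition~\ref{prop:cusp}, this holds exactly
when there is a reducible fibre.

\begin{lemma}\label{lem:global}
We have $\sum_c r_c\le6$. Moreover, if $X_c=mD$ is irreducible and
$\gamma\in I$ extends to $H^1(N_c,\Z)$, then
$\gamma(\Lambda^{T_c})\subset m\Z$.
\end{lemma}

\begin{proof}
In the Leray spectral sequence, $H^1(\Pone,R^3f_*\Z)$ receives and emits
no differentials. It is a subquotient of $H^4(X,\Z)$, hence zero.

Let $j:\Pone\setminus\Sigma\to\Pone$ be the inclusion. Poincar\'e duality
on the smooth fibres gives a map $R^3f_*\Z\to j_*\Lambda$ whose kernel and
cokernel are supported on $\Sigma$. The stalk of the cokernel at $c$ is
$\Lambda^{T_c}/K_c$, where $K_c$ is the image of $H^3(N_c,\Z)$ in
$H^3(F,\Z)\simeq\Lambda$. The long exact sequences yield
\begin{equation}\label{eq:surjective}
 H^1(\Pone,j_*\Lambda)=0,\qquad
 \Lambda^{T_c}=K_c+\Lambda^\Gamma\quad(c\in\Sigma).
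\end{equation}
The group $H^2(\Pone,j_*\Lambda)$ is the group of coinvariants of
$\Lambda$, which has rank $\rk I=2$. Computing the Euler characteristic of
$j_*\Lambda$ gives
\[
 8-\sum_c r_c=\rk\Lambda^\Gamma+2.
\]
This proves the first assertion.

By Proposition~\ref{prop:cusp}, $\Lambda^\Gamma\subset\Lambda_0$, so
$\gamma$ vanishes on $\Lambda^\Gamma$. In $H_4(N_c,\Z)$ we have
$[F]=m[D]$. For $h\in H^3(N_c,\Z)$, the value of $\gamma$ on the image of
$h$ in $K_c$ is therefore
\[
 \pm\langle\gamma\cup h,[F]\rangle=\pm m\langle\gamma\cup h,[D]\rangle.
\]
The second assertion now follows from \eqref{eq:surjective}.
\end{proof}

\begin{lemma}\label{lem:multiple}
Let $X_c=mD$ be irreducible with $m\ge2$. Then
$d_c=2-\tr\overline T_c$ belongs to $\{2,3,4\}$ and is divisible by $m$.
In particular, $r_c=2$ and $c\ne c_0$.
\end{lemma}

\begin{proof}
Write $T=T_c$ and use the notation of \eqref{eq:meridian}. As $I$ is
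saturated of rank two, it contains a class $\gamma$ that is primitive in
$\Hom(\Lambda,\Z)$ and satisfies $\gamma(w)=0$. This class extends to
$N_c$, so Lemma~\ref{lem:global} gives
\begin{equation}\label{eq:divisible}
 \gamma(\Lambda^T)\subset m\Z.
\end{equation}

\emph{Step 1: a cyclic cover.}
Suppose that $T=1+\nu$ is unipotent. Then $\nu^2=0$, and $\nu\ne0$ by
\eqref{eq:divisible}. Extracting an $m$-th root of the base coordinate and
normalizing gives an unramified cover $\widetilde N\to N_c$ of degree $m$.
It has general fibre $F$ and a reduced central fibre $\widetilde D$.

Conjugation by $v\in\Lambda$ multiplies $\mu$ by the central element
$-m\nu v$, and conjugation by $\tau$ multiplies it by $\nu w$. Therefore
\[
 \pi_1(\widetilde N)\simeq\Lambda/(m\nu\Lambda+\Z\,\nu w).
\]
Fix a prime $p$ dividing $m$. Restriction to $F$ then identifies
\begin{equation}\label{eq:modp}
 H^1(\widetilde D,\Fp)=\{\psi\in\Hom(\Lambda,\Fp):\psi(\nu w)=0\}.
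\end{equation}

Every $\phi\in\Hom(\Lambda,\Z)$ vanishing on $\ker\nu$ extends to
$\widetilde N$, because $\nu\Lambda\subset\ker\nu$. The extension is
combinatorial on $\widetilde D$. Indeed, a loop in $\widetilde D_\reg$ can
be pushed into a nearby fibre, where it commutes with a meridian in the
fundamental group of $\widetilde N\setminus\widetilde D$. Its class in
$\Lambda$ is then fixed by $T^m=1+m\nu$, and so lies in $\ker\nu$.

\emph{Step 2: $T$ is not unipotent.}
If $\nu$ has rank two, then $\ker\nu=\Lambda_0$. By Step 1, a basis
$\gamma_1,\gamma_2$ of $I$ extends to combinatorial classes on
$\widetilde D$. The space \eqref{eq:modp} has dimension at least three, so
it contains a class $\psi$ independent of $\gamma_1,\gamma_2$ modulo $p$.
The product $\gamma_1\cup\gamma_2\cup\psi$ is nonzero on $F$, contrary to
Lemma~\ref{lem:cup}.

If $\nu$ has rank one, write $\nu(v)=\phi(v)x$ with $\phi$ primitive and
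$x\in\Lambda$. By \eqref{eq:divisible}, $\gamma$ is congruent modulo $p$ to
a nonzero multiple of $\phi$. Since $\gamma(w)=0$, the prime $p$ divides
$\phi(w)$. By \eqref{eq:modp}, all of $H^1(F,\Fp)$ extends to
$\widetilde D$, and hence so does all of $H^3(F,\Fp)$. But $\phi$ is
combinatorial and $\phi\cup H^3(F,\Fp)\ne0$. This again contradicts
Lemma~\ref{lem:cup}.

\emph{Step 3: divisibility.}
Thus $\overline T\in\mathrm{SL}_2(\Z)$ is not unipotent, and its
eigenvalues are roots of unity. Hence $d_c=\det(1-\overline T)$ lies in
$\{1,2,3,4\}$. In particular $r_c=2$, and $c\ne c_0$ by
Proposition~\ref{prop:cusp}. We have
\[
 d_c(T-1)\Lambda\subset d_c\Lambda_0\subset(T-1)\Lambda_0,
\]
so $d_c\Lambda\subset\Lambda^T+\Lambda_0$. Applying the primitive class
$\gamma$ and using \eqref{eq:divisible}, we find that $m$ divides $d_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
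Parts (i) and (ii) are Propositions~\ref{prop:fibration} and
\ref{prop:tori}. Part (iii) follows from \eqref{eq:components} and
Proposition~\ref{prop:cusp}.

Let $m_1,\dots,m_n\ge2$ be the multiplicities of the irreducible multiple
fibres, lying over $c_1,\dots,c_n$. The trivial group $\pi_1(X)$ surjects
onto
\[
 \langle g_1,\dots,g_n\mid g_1^{m_1}=\dots=g_n^{m_n}=g_1\cdots g_n=1\rangle.
\]
Hence $n\le2$, and $m_1,m_2$ are coprime if $n=2$. This proves (iv) when
all fibres are irreducible.

If there is a reducible fibre, we must show that $n\le1$. Suppose that
$n=2$. By Proposition~\ref{prop:cusp} and Lemma~\ref{lem:multiple}, the
points $c_0,c_1,c_2$ are distinct and $r_{c_0}=r_{c_1}=r_{c_2}=2$. By
Lemma~\ref{lem:global}, all other local monodromies are trivial. Since
$\overline T_{c_0}=1$, the product relation shows that
$\overline T_{c_2}$ is conjugate to $\overline T_{c_1}^{-1}$. Thus
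$d_{c_1}=d_{c_2}$. This positive integer is at most $4$ and is divisible
by $m_1m_2\ge6$, which is impossible.
\end{proof}

\section{Entire maps and Oka complements}\label{sec:oka}

The only input from Oka theory is the following result of An, Du, Guo,
Wang and Xie.

\begin{theorem}[{\cite[Theorem~1.9 and Proposition~2.2]{LAP}}]\label{thm:LAP}
Let $Y$ be a connected complex manifold of dimension $n$ and $B\subset Y$
a proper closed analytic subset. Suppose that for every
$y\in Y\setminus B$ there is a holomorphic map $\Phi:\C^n\to Y$ with
$\Phi(0)=y$ and $d\Phi_0$ invertible. Then $Y$ is Oka.
\end{theorem}

\begin{proposition}\label{prop:oka}
Let $M$ be a compact connected complex manifold and $h:M\to\Pone$ a
holomorphic map. Suppose that, outside a finite set $\Sigma\subset\Pone$,
it is a submersion whose fibres are complex tori of dimension $g$. Let
$A\subset h^{-1}(\Sigma)$ be a closed analytic subset and put
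$Y=M\setminus A$. Then conditions \textup{(a)}, \textup{(b)} and
\textup{(c)} of Theorem~\ref{thm:open} are equivalent, with $m_Y$ defined
using $h$.
\end{proposition}

\begin{proof}
If $Y$ is Oka, an entire curve approximating a small disc transverse to
the fibres gives (b). Given a curve as in (b), its composite with $h$ is a
nonconstant meromorphic function on $\C$ that takes each value $c$ only
with multiplicity at least $m_Y(c)$. Nevanlinna's ramification theorem
\cite[Chapter~2]{Hayman} gives (c). Now assume (c).

\emph{Step 1: the base.}
After enlarging $\Sigma$, there is a holomorphic map $\varphi:\C\to\Pone$
with the following properties. It is surjective and locally biholomorphic
over $\Pone\setminus\Sigma$. It omits every $c$ with $m_Y(c)=\infty$. At
every preimage of any other $c$, its local degree is divisible by
$m_Y(c)$.

Indeed, if $m_Y(c)>1$ for at most two points, take the exponential map
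followed by a M\"obius transformation. Otherwise (c) says that the
orbifold $(\Pone,m_Y)$ is Euclidean or spherical. Take its universal
covering map, and in the spherical case delete one point lying over
$\Sigma$.

Put $\Sigma'=\varphi^{-1}(\Sigma)$. Let $z\in\Sigma'$ and $c=\varphi(z)$.
Near a suitable point of $Y$, the map $h$ has the form $x_1^{m_Y(c)}$ in
local coordinates. So $\varphi$ has a holomorphic lift to $Y$ near $z$.

\emph{Step 2: fibrewise translations.}
The direct image $\mathcal V$ of the sheaf of holomorphic vector fields
annihilated by $dh$ is coherent and torsion-free. It is thus a vector
bundle on $\Pone$, and outside $\Sigma$ its fibres are the Lie algebras of
the tori. Its local sections are commuting vector fields, and they are
complete because the fibres of $h$ are compact.

Choose a frame of $\varphi^*\mathcal V$ on $\C$, and multiply it by an
entire function whose zero set is $\Sigma'$. The flows define actions
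\[
 \C^g\times h^{-1}(\varphi(z))\longrightarrow h^{-1}(\varphi(z)),\qquad
 (v,x)\longmapsto v\cdot_zx,
\]
holomorphic in all variables. The action is trivial for $z\in\Sigma'$, and
transitive with discrete stabilizers otherwise. In particular, it
preserves $Y$.

\emph{Step 3: a global lift.}
Choose a locally finite family of disjoint closed discs about the points
of $\Sigma'$, near which the lifts of Step 1 are defined. Let $W$ be the
complement of their interiors in $\C$. Over $W$, the pullback of $M$ is a
smooth torus bundle. The only obstruction to extending the given section
from $\partial W$ lies in $H^2(W,\partial W)$, with coefficients in the
local system of period lattices. By duality this is a Borel--Moore
homology group of degree zero, and it vanishes because $W$ is connected
and noncompact. Hence $\varphi$ has a smooth lift $s:\C\to Y$ that is
holomorphic near $\Sigma'$.

Locally outside $\Sigma'$, write $s(z)=a(z)\cdot_zs_0(z)$, where $s_0$ is a
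holomorphic lift and $a$ is a smooth $\C^g$-valued function. Different
choices change $a$ by a holomorphic function. The forms $\bar\partial a$
therefore define a global smooth $(0,1)$-form $\beta$ on $\C$, which is
zero near $\Sigma'$. Solve $\bar\partial u=\beta$ on $\C$ and put
\[
 \Phi(z,v)=(v-u(z))\cdot_zs(z).
\]
This is a holomorphic map $\C^{g+1}\to Y$. It is locally biholomorphic
where $z\notin\Sigma'$, and its image contains
$M\setminus h^{-1}(\Sigma)$. Theorem~\ref{thm:LAP} gives (a).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:open} and \ref{thm:main}]
Choose a compact manifold $X''$ with modifications $X''\to X$ and
$X''\to X'$, and let $f'':X''\to\Pone$ be induced by $f$. By
Theorem~\ref{thm:structure}(i), every proper analytic subset of $X''$ lies
in finitely many fibres of $f''$. This applies to the exceptional sets of
both modifications. It also applies to the fibres of $X''\to X'$, which
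are connected. So $f''$ descends to a holomorphic map $f':X'\to\Pone$,
isomorphic to $f$ outside finitely many fibres. Every proper analytic
subset of $X'$ lies in finitely many fibres of $f'$.
Theorem~\ref{thm:open} now follows from Theorem~\ref{thm:structure}(ii)
and Proposition~\ref{prop:oka}.

A fibre has a component of multiplicity one exactly when the fibration has
a local holomorphic section at the corresponding point. A local section of
$f$ is not contained in the centre of $X''\to X$. It therefore lifts to
$X''$ and gives a local section of $f'$. By
Theorem~\ref{thm:structure}(iv), we have $m_{X'}(c)=1$ for all but at most
two points $c$. Deleting an analytic subset of codimension at least two
does not change these numbers. So condition (c) holds for
$X'\setminus A$, which proves Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alpoge}]
All fibres of $X_a$ are irreducible, and only $3S_{1,a}$ and $4S_{2,a}$ are
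multiple \cite{Alpoge,DGKX}. If $A$ contains no other fibre, the sum in
(c) has two nonzero terms and is at most $2$. Otherwise it is at least
$\frac23+\frac34+1>2$.
\end{proof}

\appendix

\section{Monodromy and vanishing tori}\label{app}

In both proofs we modify $N_c$ along its central fibre, leaving $N_c^*$
unchanged, so that this fibre becomes a divisor $\sum m_iE_i$ with simple
normal-crossing support. We may assume that all intersections of
components are connected. The constructions go back to Clemens
\cite{Clemens}. The positivity used in the second proof is familiar from
the extreme weights of the weight spectral sequence \cite{RZ}.

\begin{proof}[Proof of Lemma~\ref{lem:monodromy}]
Let $k$ be a common multiple of the $m_i$. On the Milnor fibre of a
monomial $\prod z_i^{m_i}$, the $k$-th power of the monodromy is homotopic
to the identity. Since $\LL$ is trivial on small balls, $T_c^k$ acts
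trivially on the nearby cycle sheaves $R^b\Psi\LL$. The spectral sequence
\[
 H^a\Bigl(\bigcup E_i,R^b\Psi\LL\Bigr)\Longrightarrow H^{a+b}(F,\LL)
\]
gives $H^q(F,\LL)$ a filtration with at most $q+1$ graded pieces, on each
of which $T_c^k$ is the identity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vanishing-tori}]
Let $K$ be the dual complex of $\bigcup E_i$, and let $s_i$ be the
canonical section of $\cO(E_i)$. Near each triple point choose coordinates
in which the base coordinate is $t=z_i^{m_i}z_j^{m_j}z_k^{m_k}$ and
$E_i=\{z_i=0\}$. Choose Hermitian metrics with $\|s_i\|=|z_i|$ near those
points. For small $\varepsilon>0$, the functions
\[
 \max\{0,\log(\varepsilon/\|s_i\|)\},
\]
divided by their sum, are the barycentric coordinates of a map $\rho$ from
a neighbourhood of the central fibre to $K$. Take $F$ very close to the
central fibre.

Being combinatorial, $\theta_1$ and $\theta_2$ vanish on each compact
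manifold $E_i$, and hence on the tube $\{\|s_i\|<\varepsilon\}$. They are
therefore pulled back from the nerve $K$ by $\rho$. By the projection
formula, it suffices to prove that
\[
 \rho_*(\psi\cap[F])=0\quad\text{in }H_2(K,\R).
\]

For an oriented edge $(ij)$ of $K$, let $\mu_{ij}=-\mu_{ji}$ be the class
in $H_2(N_{c_0}^*)$ of a small torus linking the connected curve
$E_i\cap E_j$. Over the interior of an oriented triangle $\sigma=(ijk)$,
the map $\rho|_F$ is a trivial bundle. Its fibre $\tau_\sigma$ is a level
set of $m_i\arg z_i+m_j\arg z_j+m_k\arg z_k$ in a three-torus on which
$|z_i|,|z_j|,|z_k|$ are constant. Orient it using $\sigma$ and the complex
orientation of $F$. Up to a sign independent of $\sigma$,
\[
 [\tau_\sigma]=m_i\mu_{jk}+m_j\mu_{ki}+m_k\mu_{ij}.
\]

Define a real $1$-cochain on $K$ by
$u(ij)=\langle\psi,\mu_{ij}\rangle/(m_im_j)$. Up to an overall sign, the
class $\rho_*(\psi\cap[F])$ is represented by the simplicial cycle
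\[
 \zeta=\sum_\sigma\langle\psi,\tau_\sigma\rangle\,\sigma
 =\pm\sum_{\sigma=(ijk)}m_im_jm_k\,(\delta u)(\sigma)\,\sigma.
\]
A coboundary vanishes on a cycle, so
\[
 0=\langle\delta u,\zeta\rangle
 =\pm\sum_{\sigma=(ijk)}m_im_jm_k\,(\delta u)(\sigma)^2.
\]
Hence $\delta u=0$ and $\zeta=0$.
\end{proof}

\end{document}
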